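\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\qed}{\ $\blacksquare$\medskip}

\begin{document}

\title{Crossover Designs in $t(t-1)$ Subjects with Minimum Loss under Subject Dropout}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Majumdar, Dean and Lewis (2008) studied the precision lost by a uniformly
balanced crossover design for $t$ treatments when its last $m$ periods are not
observed. The smallest loss they found required all $t!$ treatment sequences.
We prove that, for every sufficiently large $t$ and every $m$, the least
possible loss is attained exactly with $t(t-1)$ subjects. No smaller design
attains it when $m$ and $t-1$ are coprime. For large odd $t$ we determine the
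least number of subjects for almost every $m$. It follows that the balanced
designs of Patterson (1952), classically obtained from finite fields, exist in
$t(t-1)$ subjects for every large $t$ and every number of periods
$2\leq p\leq t$.

\medskip
\noindent\textbf{Running Title}: Designs with Minimum Loss under Dropout
\end{abstract}

\section{Introduction}

In a crossover experiment each subject is given a sequence of treatments, and a
response may depend both on the current treatment and on the one before it. The
standard plans for $t$ treatments in $t$ periods are the \emph{Uniformly
Balanced Repeated Measurements Designs} (UBRMDs). Their high efficiency assumes
that the experiment runs to its end. Low, Lewis and Prescott (1999) showed that
much of it can be lost if subjects leave early, and the same difficulty arises
at an interim analysis.

Majumdar, Dean and Lewis (2008) supposed that dropout is confined to the last
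$m$ periods. They judged a planned design by its \emph{minimal design}, which
consists of the first $p=t-m$ periods, and bounded the resulting maximum loss
of precision. For $m=1$ their numerical work indicated that the loss is least
for the design that uses all $t!$ sequences. They noted that so many sequences
are unlikely to be used, and left open the nature of the designs that attain
the minimum. Zhao and Majumdar (2012) examined the case $m=1$ further. Bose and
Bagchi (2008) gave designs that remain optimal under premature stopping for
special parameter values. Zheng (2013) characterized optimal approximate
designs under random dropout, and pointed out how rarely the exact designs of
the earlier papers are available.

The main difficulty is one of existence. The loss is least if the minimal design
is balanced in the sense of Patterson (1952), and the optimality of such
designs was established by Shah, Bose and Raghavarao (2005). The classical
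construction in $t(t-1)$ subjects uses mutually orthogonal Latin squares. It
gives every $p\leq t$ when $t$ is a prime power, but for general $t$ it is
limited by the number of squares available; the bound of Beth (1983), for
example, gives about $t^{1/14.8}$ periods. To obtain all $t$ periods in this way
one needs a projective plane of order $t$, and for infinitely many $t$ there is
none (Bruck and Ryser (1949)). For arbitrary $t$, the pairwise uniform sets of
permutations of Kuperberg, Lovett and Peled (2017) give optimal designs in at
most $t^{C}$ subjects, where $C$ is an unspecified constant.

In this paper we show that $t(t-1)$ subjects suffice for every large $t$ and
every $m$. The minimal design is then a Patterson design, and the full design is
still a UBRMD. We also prove a lower bound on the number of subjects. It equals
$t(t-1)$ when $m$ and $t-1$ are coprime, and for large odd $t$ it is attained
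for almost every $m$. The proof is probabilistic and the threshold on $t$ is
very large, so the result is an existence theorem and does not give plans for
small trials.

In Section 2 we define the balance that is needed, prove the lower bounds, and
state the existence theorem with its consequences. In Section 3 we choose the
set of treatments that each subject receives before period $p$. In Section 4 we
put the treatments in order and complete the proof. Both steps follow the
absorption principle of R\"odl, Ruci\'nski and Szemer\'edi (2006): a small
adjustable structure is set aside and later used to remove the error of an
approximate solution. We also use the complementary sequences of Golay (1961)
and the rounding of Gaussian vectors to signs, as in Krivine (1979) and Goemans
and Williamson (1995).

\section{Setup and general results}

We use the additive model with fixed subject, period, direct and first-order
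carry-over effects, and uncorrelated errors of equal variance. A design for
$t\geq4$ treatments in $t$ periods and $s=gt$ subjects is \emph{uniform} if each
subject receives each treatment once and each treatment occurs $g$ times in each
period. It is a UBRMD if, in addition, each treatment is immediately preceded by
each other treatment $g$ times.

Let $1\leq m\leq t-2$ and $p=t-m$. The minimal design $d_{\min}$ consists of
the first $p$ periods of the planned design $d_{\mathrm{plan}}$. For a design
$d$, let $C_D^d$ be the information matrix for direct effects, and let $H_d$ be
the harmonic mean of its $t-1$ largest eigenvalues, taken as $0$ if $d$ is
disconnected. The maximum loss of precision defined by Majumdar, Dean and Lewis
(2008) is
\[
ML_{d_{\mathrm{plan}}}=1-H_{d_{\min}}/H_{d_{\mathrm{plan}}}.
\]

\head{The balance matrices.} For a uniform design define four $t\times t$
matrices. The entry $D_{ab}$ is the number of subjects who receive both $a$ and
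$b$ before period $p$. The entry $F_{ab}$ is the number who receive $a$ in
period $p$ and $b$ earlier. The entries $A_{ab}$ and $A^*_{ab}$ are the numbers
of times that $a$ is immediately preceded by $b$ within periods $1,\dots,p$ and
within periods $p,\dots,t$, respectively.

\head{$p$-balanced design.} A uniform design is \emph{$p$-balanced} if each of
$D$, $F$, $A$ and $A^*$ is constant off the diagonal. Counting shows that the
four constants are $(p-2)\lambda$, $\lambda$, $\lambda$ and $g-\lambda$, where
\[
\lambda=g(p-1)/(t-1).
\]
Thus $t-1$ must divide $gm$. A $p$-balanced design is a UBRMD, and its first $p$
periods satisfy the conditions of Patterson (1952).

\head{Example 1} Let $u_1,\dots,u_t$ be the elements of a finite field. The
$t(t-1)$ sequences $(a+bu_1,\dots,a+bu_t)$, $b\neq0$, contain each ordered pair
of distinct treatments once in any two periods. They therefore form a
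$p$-balanced design for every $p$. So do the $t!$ orderings of any set of $t$
treatments.

\head{Lemma 2} \textit{A union of $p$-balanced designs is $p$-balanced.
Reversing the periods of a $p$-balanced design gives a $(t+1-p)$-balanced
design.}

\head{Proof} The first statement is clear. Under reversal $A$ and $A^*$ are
transposed and interchanged. For $a\ne b$, $F_{ab}$ is replaced by $g-F_{ab}$,
and $D_{ab}$ by $s-2gp+D_{ab}+F_{ab}+F_{ba}$.\qed

For $2\leq p\leq t$ write
\[
\theta(p)=\frac{t(p-1)}{t-1}\left[1-\frac{t}{p(tp-t-1)}\right].
\]
Part (i) of the next theorem is a standard trace argument; compare Kushner
(1997) and Shah, Bose and Raghavarao (2005). We include it because its equality
case gives part (ii).

\head{Theorem 3} \textit{Let $d_{\mathrm{plan}}$ be a UBRMD in $s=gt$ subjects.}

\textit{(i) We have $\tr C_D^{d_{\min}}\leq g(t-1)\theta(p)$ and}
\begin{equation}\label{ml}
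ML_{d_{\mathrm{plan}}}\geq1-\theta(t-m)/\theta(t).
\end{equation}
\textit{If the design is $p$-balanced, then
$C_D^{d_{\min}}=g\theta(p)(I_t-J_t/t)$ and equality holds.}

\textit{(ii) Equality in (\ref{ml}) implies $s\geq t(t-1)/\gcd(m,t-1)$.}

\head{Proof} \textit{(i)} Here $J_t$ is the matrix of ones, and a prime denotes
transpose. The joint information matrix of $d_{\min}$ for direct and carry-over
effects has blocks
\begin{gather*}
C_{11}=gpI_t-\tfrac1p(D+F+F'+gI_t),\qquad C_{12}=C_{21}'=A-\tfrac1p(D+F),\\
C_{22}=g(p-1)I_t-\tfrac1pD-\tfrac{g(p-1)}{pt}J_t,
\end{gather*}
all with zero row sums. Their traces are $gt(p-1)$, $-gt(p-1)/p$ and
$g(p-1)(tp-t-1)/p$. With $\xi=t/(tp-t-1)$,
\[
C_D^{d_{\min}}=C_{11}+\xi(C_{12}+C_{21})+\xi^2C_{22}
-(C_{12}+\xi C_{22})C_{22}^+(C_{21}+\xi C_{22}).
\]
The subtracted matrix is nonnegative definite, and the other terms have total
trace $g(t-1)\theta(p)$. Hence $H_{d_{\min}}\leq g\theta(p)$. For a $p$-balanced
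design each $C_{ij}$ is a multiple of $I_t-J_t/t$, so $C_{12}+\xi C_{22}=0$ and
equality holds. The same calculation with $p=t$ gives
$H_{d_{\mathrm{plan}}}=g\theta(t)$ for every UBRMD.

\textit{(ii)} We may suppose that $g<t-1$. Equality requires
$C_{12}=-\xi C_{22}$ and $C_{11}-\xi^2C_{22}=g\theta(p)(I_t-J_t/t)$. Hence both
\[
(1-\xi^2)D+F+F'\quad\text{and}\quad pA-F-(1+\xi)D
\]
are constant off the diagonal. In lowest terms $1-\xi^2$ has denominator
$(tp-t-1)^2$, while $0\leq D_{ab}\leq g(p-1)<tp-t-1$. So $D$ is constant off the
diagonal. It follows that, for $a\ne b$,
\[
F_{ab}+F_{ba}=2\lambda,\qquad F_{ab}-\lambda=p(A_{ab}-\lambda).
\]
Note that $\gcd(p-1,t-1)=\gcd(m,t-1)$. If $\lambda$ is an integer, the result
follows at once. Otherwise $2\lambda$ is an odd integer and
$\lambda\geq|F_{ab}-\lambda|\geq p/2$, so that $t-1<2g<2(t-1)$. Since $t-1$
divides $2g(p-1)$, we have $\gcd(m,t-1)\geq2$, and the result again follows.\qed

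Our main result is the following. Its proof occupies Sections 3 and 4.

\head{Theorem 4} \textit{There is an absolute constant $t_0$ with the following
property. Let $t\geq t_0$, $1\leq m\leq t-2$ and $k=\min(m,t-1-m)$. A
$(t-m)$-balanced UBRMD in $gt$ subjects exists if either}

\textit{(i) $g$ is a multiple of $t-1$, or}

\textit{(ii) $t$ is odd, $k\geq t^{1/20}$, $g\geq tk^{-1/200}$, and $t-1$
divides $gm$.}

\medskip
Theorems 3 and 4 have two immediate consequences.

\head{Corollary 5} \textit{For $t\geq t_0$ and $1\leq m\leq t-2$, the minimum
of $ML_{d_{\mathrm{plan}}}$ over UBRMDs of all sizes is attained with $t(t-1)$
subjects. The least number of subjects with which it is attained is exactly
$t(t-1)/\gcd(m,t-1)$ if $\gcd(m,t-1)=1$, and also if $t$ is odd,
$k\geq t^{1/20}$ and $\gcd(m,t-1)\leq k^{1/200}/2$.}

\medskip
Since $t-1$ has $t^{o(1)}$ divisors, for odd $t$ the last conditions exclude
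only $o(t)$ values of $m$.

\head{Corollary 6} \textit{For $t\geq t_0$ and $2\leq p\leq t$ there is a
Patterson design for $t$ treatments in $p$ periods and $t(t-1)$ subjects.}

\medskip
Little could be gained by leaving the class of UBRMDs. For $3\le p\le t$ and
$u=t(p-1)$, every design in $p$ periods and $gt$ subjects satisfies
$\tr C_D\leq g[u-(u+1)/(p(p-1))]$; see Hedayat and Yang (2004) and Section 2 of
Majumdar, Dean and Lewis (2008). The bracket is at least $(u-1)/2$, and it
exceeds $(t-1)\theta(p)$ by exactly $1/[p(p-1)(u-1)]$. Thus the minimal designs
of Theorem 4 have efficiency at least
\[
1-\frac{2}{p(p-1)(tp-t-1)^2}
\]
among \emph{all} designs of their size. The same bound, with $p=t$, holds for
the planned designs.

\section{Choice of the treatments given before period $p$}

In this section $q$ is a large odd integer, $q^{1/20}\leq k\leq(q-1)/2$,
$V=\Z_q\setminus\{0\}$ and $n=q-1$. We write $X\lesssim Y$ if
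$|X|\leq Y(\log q)^C$ for an absolute constant $C$. A quantity is
\emph{negligible} if it is $O(q^{-C})$ for every $C$. An event holds \emph{with
overwhelming probability} (w.o.p.) if its complement has negligible probability.
Polynomially many such events hold simultaneously w.o.p.

We use the inequalities of Chernoff, Hoeffding and Azuma, and Gaussian
concentration, in their usual forms. We also need the following results.

\begin{itemize}
\item[(a)] (Bernstein's inequality, after truncation.) Consider polynomially
many independent, polynomially bounded variables $X_i$ with total variance $v$,
and let $b\geq1$. If $X_i-\E X_i\lesssim b$ w.o.p., then
$\sum(X_i-\E X_i)\lesssim\sqrt v+b$ w.o.p. If $0\leq X_i\lesssim b$ w.o.p., we
may replace $v$ by $b\sum\E X_i$.

\item[(b)] (McDiarmid (2002).) Let $Y\geq0$ be a function of a uniformly random
permutation. Suppose that a transposition changes $Y$ by $O(1)$ and that,
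whenever $Y=y$, some $O(y)$ values of the permutation certify $Y\geq y$. Then
$Y-\E Y\lesssim1+\sqrt{\E Y}$ w.o.p.

\item[(c)] (Tropp (2008), Theorem 1.1.) Let $H$ be a symmetric matrix of order
$n$ with zero diagonal, entries at most $\alpha$ in modulus, and columns of
Euclidean norm at most $\beta$. Let $S$ contain each index independently with
probability $\delta$. For $j=2\log n$, the spectral norm of the principal
submatrix $H_S$ satisfies
$(\E\|H_S\|^j)^{1/j}=O(j\alpha+\sqrt{\delta j}\,\beta+\delta\|H\|)$.

\item[(d)] (Tropp (2012).) Consider a sum of independent nonnegative definite
matrices of order at most $n$ and norm at most $2$. If its expectation has least
eigenvalue $\mu$, then the sum has least eigenvalue at least $\mu/2$, except with
probability at most $ne^{-\mu/16}$.

\item[(e)] (Gale (1957).) Let $w$ be an integer function with sum zero on the
vertices of a directed multigraph. Suppose that every vertex set $U$ is entered
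by at least $\sum_{u\in U}w(u)$ arcs. Then $w$ is the sum of $\delta_v-\delta_u$
over some subset of the arcs $(u,v)$. Here $\delta_u$ is the indicator of $u$.
\end{itemize}

\head{Profiles.} For a real function $f$ on $\Z_q$, let
$\hat f(j)=\sum_uf(u)e^{2\pi iuj/q}$ and $f^\circ(d)=\sum_uf(u+d)f(u)$, and let
$*$ denote convolution. Functions on $V$ are given the value $0$ at $0$. For a
set $B$, write $\hat B$ for the transform of its indicator $1_B$, and $a_B$ for
the restriction of $1_B^\circ$ to $V$. Thus $a_B(d)$ counts the ordered pairs in
$B$ with difference $d$. The \emph{profile} of $B\subset V$ is the pair
$(1_B,a_B)$. Unless stated otherwise, profiles are those of $k$-subsets.

Let $z=(f,e)$ be a pair of functions on $V$ with $e$ even, that is,
$e(-d)=e(d)$. Let $f_0,e_0$ be the \emph{centred} functions obtained by
subtracting their means on $V$, and define the seminorm
\[
\sn z=\max\left\{\frac qk\|f_0\|_\infty,\ \frac{\|\hat f_0\|_\infty}{\sqrt k},\
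\frac q{k^2}\|e_0\|_\infty,\ \frac{\|\hat e_0\|_\infty}{k},\
\frac{\sqrt q}{k^{3/2}}\|e_0\|_2\right\}.
\]
Call $z$ \emph{$N$-small} if
\begin{equation}\label{small}
\|f_0\|_\infty\lesssim\sqrt{Nk/q},\quad\|\hat f_0\|_\infty\lesssim\sqrt{Nk},\quad
\|e_0\|_\infty\lesssim k\sqrt{N/q},\quad\|\hat e_0\|_\infty\lesssim k\sqrt N.
\end{equation}
By Parseval's identity $\|e_0\|_2\leq\|\hat e_0\|_\infty$, so an $N$-small pair
has $\sn z\lesssim\sqrt{Nq/k}$.

Our aim is to write a given pair exactly as a sum of profiles. The first lemma
does this approximately.

\head{Lemma 7} \textit{Let $q/k\leq N\leq2q$.}

\textit{(i) The sum of the profiles of at most $N$ independent uniformly random
subsets of $V$, each of prescribed size $k$ or $k-1$, is $N$-small w.o.p.}

\textit{(ii) If $\sn z\leq N/(\log q)^2$, then there are $N$ profiles whose sum
differs from $z$ by an $N$-small pair.}

\head{Proof} Put $\eta=(\log q)^{-2}$ and $\kappa=k(k-1)/[n(n-1)]$. Draw distinct
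elements $u_1,v_1,\dots,u_k,v_k$ of $V$ uniformly at random, and call
$\{u_i,v_i\}$ the $i$th \emph{cell}. Two given elements lie in different cells
with probability $4\kappa$. Given signs $\epsilon_i$, let $B$ contain $u_i$ if
$\epsilon_i=1$ and $v_i$ otherwise. We give two rules for choosing the signs.
Under both, the law of $B$ given the cells does not depend on which element of a
cell is called $u_i$.

\textit{First rule.} Let $f$ be centred with $\sn{(f,0)}=O(\eta)$, and put
$\tau=(n-1)f/k$. Then $\|\tau\|_\infty=O(\eta)$ and
$\|\hat\tau\|_\infty=O(\eta q/\sqrt k)$. Choose the signs independently with
means $\tau(u_i)-\tau(v_i)$. Since $\sum\tau=0$,
\[
\Pr(u\in B)=k/n+f(u),\qquad
\Pr(u,v\in B)=\kappa[(1+\tau(u))(1+\tau(v))+O(\eta/q)].
\]
There are $n-1$ pairs in $V$ with difference $d$, and summing over them gives
$\E a_B(d)=\kappa[n-1+\tau^\circ(d)+O(\eta)]$. Now
$\|\tau^\circ\|_\infty\le q\|\tau\|_\infty^2$, the transform of $\tau^\circ$ is
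$|\hat\tau|^2$, and $\|\tau^\circ\|_2\leq\|\hat\tau\|_\infty\|\tau\|_2$. It
follows that the centred mean profile is $(f,\tilde e)$ for some even $\tilde e$
with $\sn{(0,\tilde e)}=O(\eta)$.

\textit{Second rule.} Let $e$ be centred and even with $\sn{(0,e)}=O(\eta)$.
Define a matrix $H$ on $V$, with zero diagonal, by
\[
H_{uv}=\frac{n-2}{k(k-1)}\left[e(u-v)+\frac{e(u)+e(v)}{n-2}\right],\qquad u\neq v.
\]
It is symmetric and has zero row sums. Its entries are $O(\eta)$ and its column
norms are $O(\eta\sqrt{q/k})$. Also $\|H\|=O(\eta q/k)$, since the first term
gives a submatrix of a circulant and the second has entries $O(\eta/q)$. Let $M$
be the matrix of order $k$ with zero diagonal and
\[
M_{ij}=H_{u_iu_j}-H_{u_iv_j}-H_{v_iu_j}+H_{v_iv_j},\qquad i\ne j.
\]
If $S$ is the union of the cells, then $\|M\|\leq2\|H_S\|+O(\eta)$. Apply (c)
with $\delta=2k/n$, use Markov's inequality, and condition on $|S|=2k$, an event
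of probability at least $1/q$. This shows that $\|M\|\leq1/2$ w.o.p.

If this bound fails, choose independent uniform signs. If it holds, let
$\Sigma=I_k+(\sin(\pi M_{ij}/2))$. The spectral norm is submultiplicative for
entrywise products, so $\|\Sigma-I_k\|\leq\sinh(\pi/4)<0.9$. Let the
$\epsilon_i$ be the signs of a centred Gaussian vector with covariance $\Sigma$.
They have mean zero, and $\E\epsilon_i\epsilon_j=(2/\pi)\arcsin\Sigma_{ij}=M_{ij}$
for $i\neq j$. As $H$ has zero row sums,
\[
\E(M_{ij}\mid u_i=u,\,u_j=v)
=H_{uv}\left[1+\frac2{n-2}+\frac2{(n-2)(n-3)}\right]=\frac{n-1}{n-3}H_{uv}.
\]
Hence $\Pr(u\in B)=k/n$ and, up to a negligible error,
$\Pr(u,v\in B)=\kappa[1+(n-1)H_{uv}/(n-3)]$. The sum of $H_{uv}$ over $u-v=d$ is
$n(n-3)e(d)/[k(k-1)]$. So the centred mean profile is $(0,e)$, up to a negligible
error.

\textit{Concentration.} Fix the cells, and consider a function of the signs that
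changes by at most $c_i$ when $\epsilon_i$ changes. Under either rule, its
deviation from its conditional mean is $\lesssim(\sum c_i^2)^{1/2}$ w.o.p. For
independent signs this is Azuma's inequality. In the Gaussian case, write the
vector as $G_0+G_1$, with independent summands of covariances $I_k/10$ and
$\Sigma-I_k/10$. Given $G_1$ the signs are independent, so Azuma's inequality
applies. The mean of the function given $G_1$ has $i$th partial derivative
$O(c_i)$, so Gaussian concentration applies to that mean.

For $j\neq0$ apply this to $\hat B(j)$. Its mean given the cells is a sum of $k$
bounded terms, each depending on one cell, and its overall mean is $O(\sqrt k)$.
A further use of Azuma's inequality gives $\hat B(j)\lesssim\sqrt k$ w.o.p.

Next fix $d\in V$. Outside a negligible event, the mean of $a_B(d)$ given the
cells is a sum $Y$ over the pairs $u,v$ in different cells with $u-v=d$. Each
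term lies in $[1/5,1/3]$ and depends only on the two cells concerned; under the
second rule it is $(1\pm M_{ij})/4$. Each cell is involved in at most four terms.
Thus (b) applies to $Y$, and $\E Y=O(k^2/q)$. Only $O(Y)$ signs affect $a_B(d)$,
each by $O(1)$. Therefore
\[
a_B(d)-\E a_B(d)\lesssim1+k/\sqrt q\quad\text{w.o.p.}
\]
This gives $\mathrm{Var}\,a_B(d)\lesssim k^2/q$ when $k^2\geq q$. The same bound
holds when $k^2<q$, since then $0\leq a_B(d)\lesssim1$ w.o.p.\ and the mean is
$O(k^2/q)$.

Finally, $\hat a_B=|\hat B|^2-k$ and $\Pr(u\in B)=O(k/q)$. By (a), and since
$N\geq q/k$, a sum of at most $N$ independent profiles drawn by these rules
differs from its mean by an $N$-small pair w.o.p.

Part (i) is the first rule with $f=0$, and the argument is the same for size
$k-1$. For (ii), let $z=(f,e)$, $N'=\lfloor N/2\rfloor$ and $N''=N-N'$. Draw $N'$
sets by the first rule with $f_0/N'$, and $N''$ sets by the second rule with
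$(e_0-N'\tilde e)/N''$. The centred mean of the sum is $(f_0,e_0)$, up to a
negligible error.\qed

The next lemma provides a small family of sets that can be altered to remove the
remaining error exactly.

\head{Lemma 8} \textit{There are $N_0\leq qk^{-0.008}$ and a sum $z^*$ of $N_0$
profiles, with $\sn{z^*}\lesssim N_0$, having the following property. Suppose $f$
and $e$ are integer functions on $V$ with sum zero, $e$ is even,
$\|f\|_\infty\leq k^{0.001}$ and $\|e\|_\infty\leq k^{0.501}$. Then $z^*+(f,e)$
is also a sum of $N_0$ profiles.}

\head{Proof} Let $h=\lceil k^{0.01}\rceil$. Let $\mu$ and $\nu$ be the least
integers with $2^\mu>k^{0.51}$ and $2^\nu>h^22^\mu$. Then $2^\nu=O(k^{0.53})$ and
$3^\nu=O(k^{0.85})$.

\textit{Units.} A \emph{unit} consists of independent uniform elements of $\Z_q$:
a list $X$ of length $h$, a list $Y$ of length $h^2$, and elements
$c,\zeta_1,\dots,\zeta_\nu$. Let $W$ be the set of subset sums of the $\zeta_i$,
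and put
\[
Z=\{0,c,-c\}\cup\{\pm x\pm w:\ x\in X\cup Y,\ w\in W\},\qquad|Z|=O(k^{0.55}).
\]
Regard the members of $Z$ as linear forms in the random elements. Call the unit
\emph{proper} if distinct forms in $Z$ take distinct values and the $2h^3$
elements $y\pm x$, $x\in X$, $y\in Y$, are distinct. This requires
$O(h^43^\nu+h^6)=o(q)$ nonzero forms, with coefficients in $\{0,\pm1,\pm2\}$, not
to vanish. Each such form is uniformly distributed, since $q$ is odd. So a unit
is proper with probability $1-o(1)$. This remains true given $(y-x,y+x)=(u,v)$
for one pair $x,y$, provided that $u,v\in V$ and $u\neq\pm v$.

Take $K=\lceil q(\log q)^2/h^3\rceil$ independent units, each conditioned to be
proper. Let $\Gamma$ be the multigraph on $V$ with the edges $\{y-x,y+x\}$ from
all the units. Each unit contributes a matching, whose Laplacian has norm $2$.
Each pair $\{u,v\}$ with $u\neq\pm v$ has expected multiplicity at least
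$Kh^3/q^2$. On the vectors with sum zero, the expected Laplacian therefore has
least eigenvalue at least $Kh^3(n-2)/q^2\geq(\log q)^2/2$. By (d), w.o.p.\ the
corresponding eigenvalue for $\Gamma$ is at least $2$. Then every $U\subset V$
with $|U|\le n/2$ is joined to its complement by at least $|U|$ edges. By (e),
every integer function $w$ on $V$ with sum zero can be written as
\begin{equation}\label{flow}
w=\sum_{\text{units}}\ \sum_{x\in X,\,y\in Y}b_{xy}(\delta_{y+x}-\delta_{y-x}),
\qquad b_{xy}\in\Z,\quad|b_{xy}|\leq\|w\|_\infty.
\end{equation}

Each set that we attach to a unit has the form $B=\gamma+(T\cup\Phi)$. The
\emph{centre} $\gamma$ is $c$ or a member of $Y$, and the \emph{core} $T$ is a
subset of $Z\setminus\{0,-\gamma\}$. The \emph{filler} $\Phi$ is a uniformly
random union of $\lfloor(k-|T|)/2\rfloor$ pairs $\{u,-u\}$ outside $Z$, together
with $0$ if $k-|T|$ is odd. Thus $B$ is a $k$-subset of $V$. Cores will be
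altered without changing their sizes, while centres and fillers stay fixed.

For $X'\subset X\cup Y$ and signs $\epsilon_x$, let
$\phi=\sum_{x\in X'}\epsilon_x(\delta_x-\delta_{-x})$. For any function $\psi$,
write $[\psi]=\{u:\psi(u)=1\}$. Put
\[
\sigma(x,y)=\delta_{y+x}+\delta_{-y-x}-\delta_{y-x}-\delta_{x-y},
\]
and let $\equiv$ denote equality up to a function that does not depend on the
signs. Direct expansion gives
$\phi^\circ\equiv-2\sum\epsilon_x\epsilon_{x'}\sigma(x,x')$, the sum being over
unordered pairs in $X'$. If $B$ has core $[\phi]$, then $1_{B-\gamma}$ is a fixed
even function plus the odd function $\phi/2$. The cross terms in $1_B^\circ$
cancel, so
\begin{equation}\label{refl}
a_B\equiv\phi^\circ/4\equiv-\tfrac12\sum\epsilon_x\epsilon_{x'}\sigma(x,x').
\end{equation}

\textit{Sets that correct $f$.} For each $y\in Y$ take $2\lceil k^{0.001}\rceil$
sets with centre $y$ and core $[\phi]$, where $X'=X$. Initially all signs are $1$
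in half of these sets and $-1$ in the other half. Changing $\epsilon_x$ in one
set changes its indicator by $\pm(\delta_{y+x}-\delta_{y-x})$. By (\ref{flow}),
these sets can produce any change $f$ allowed in the lemma.

By (\ref{refl}), in doing so they change the second component by
$O(h^2k^{0.001})$ times $\sigma(x,x')$ for each pair $x,x'\in X$ in each unit. By
(a), w.o.p.\ the number of these pairs with $\pm x\pm x'=d$ is $\lesssim h^2$ for
every $d$. So the change at any $d$ is at most $k^{0.05}$, whatever $f$ is.

\textit{Sets that correct $e$.} Let $X'\subset X$ and
$y\in(X\cup Y)\setminus X'$. Let $\phi$ be defined on $X'\cup\{y\}$, with
$\epsilon_y=1$ always. For $\omega=1,2,4,\dots,2^{\nu+2}$ we construct a
\emph{switch of weight $\omega$} on $(X',y)$. This is a family of at most four
sets with centre $c$ such that
\begin{equation}\label{switch}
\sum1_B\equiv0,\qquad
\sum a_B\equiv-\frac\omega2\sum_{x\in X'}\epsilon_x\sigma(x,y)
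-\omega'\sum_{\{x,x'\}\subset X'}\epsilon_x\epsilon_{x'}\sigma(x,x'),
\end{equation}
where $\omega'$ is a positive integer not exceeding $\omega$.

For $\omega=1$ take the cores $[\phi]$ and $[-\phi_1]$, where $\phi_1$ is $\phi$
with the term for $y$ omitted. Then (\ref{switch}) follows from (\ref{refl}). For
$\omega=2$ take two such switches with the same signs.

For $\omega=2^{i+2}$ we use Golay's recursion
\[
P_0=Q_0=\delta_0,\qquad P_i=P_{i-1}+\delta_{\zeta_i}*Q_{i-1},\qquad
Q_i=P_{i-1}-\delta_{\zeta_i}*Q_{i-1},
\]
for which $P_i^\circ+Q_i^\circ=2^{i+1}\delta_0$. As the unit is proper,
$P_i*\phi$ and $Q_i*\phi$ take the values $1$ and $-1$ equally often on a fixed
subset of $Z$ and vanish elsewhere. Take the four cores $[\pm P_i*\phi]$ and
$[\pm Q_i*\phi]$, with a common filler. The sum of the indicators is fixed, and
\[
\sum a_B\equiv\tfrac12(P_i^\circ+Q_i^\circ)*\phi^\circ=2^i\phi^\circ.
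\]
This is (\ref{switch}) with $\omega'=\omega/2$.

A \emph{bank of height $j$} on $(X',y)$ consists of switches of weights
$1,2,\dots,2^j$, each with its own signs. Initially the signs are $-1$ in the
last switch and $1$ in the others. By binary expansion, the bank can add any
integer multiple of $\sigma(x,y)$ of modulus less than $2^j$, independently for
each $x\in X'$. Its only other effect is to add integer multiples, of modulus
less than $2^{j+2}$, of the functions $\sigma(x,x')$ with $x,x'\in X'$.

Give each unit a bank of height $\mu$ on $(X,y)$ for each $y\in Y$, and a bank of
height $\nu+2$ on $(\{x\},x')$ for each pair $\{x,x'\}\subset X$. After $f$ has
been produced, the change still required in the second component is an even
integer function with sum zero and modulus less than $2^\mu$. Write it as
$w(d)+w(-d)$, where $w$ is its restriction to $\{1,\dots,n/2\}$. By (\ref{flow})
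it equals $\sum b_{xy}\sigma(x,y)$ with $|b_{xy}|<2^\mu$, and the banks of the
first kind supply these terms. They also add to each $\sigma(x,x')$ a coefficient
of modulus less than $h^22^{\mu+2}<2^{\nu+2}$. The banks of the second kind
cancel these terms and have no other effect.

\textit{The initial profiles.} Each unit has at least $h^2$ and at most
$O(h^2k^{0.001})\leq h^3$ sets. Their total number $N_0$ therefore satisfies
$q/h\leq N_0\leq qk^{-0.008}$. Let $z^*=(f^*,e^*)$ be the sum of their initial
profiles. It remains to bound $\sn{z^*}$.

Let $B$ be one of the sets. Conditioning a unit to be proper at most doubles the
mean of a nonnegative variable. Hence $\Pr(u\in B)=O(k/q)$ and
$\E a_Z(d)=O(k^{1.1}/q)$. Likewise $\E|\hat T(j)|^2$ and $\E|\hat Z(j)|^2$ are at
most $2|Z|$ for $j\neq0$. Given the unit, $\hat\Phi(j)$ is a sum of bounded terms
sampled without replacement, with mean $O(|\hat Z(j)|+1)$ and variance $O(k)$. So
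\begin{equation}\label{four}
\E|\hat B(j)|^2=O(k),\qquad\hat B(j)\lesssim k^{0.55}\ \text{ w.o.p.}\qquad(j\ne0).
\end{equation}

Now count the ordered pairs with difference $d$. There are $q-2|Z|+a_Z(d)$
outside $Z$, and exactly one of these has the form $(u,-u)$ unless $d/2\in Z$, in
which case $a_Z(d)\geq1$. Also, for any $T'\subset Z$, there are
$2|T'|-O(a_Z(d))$ with one element in $T'$ and the other outside $Z$. Thus, given
the unit, the mean of $a_B(d)$ is a constant plus $O(a_Z(d))$. Consequently
\begin{equation}\label{mean}
\E a_B(d)=k(k-1)/n+O(k^{1.1}/q).
\end{equation}

Apply (a) to the independent units, and use $N_0\geq q/h$. We find that w.o.p.
\[
\|f^*\|_\infty\lesssim N_0k/q,\qquad\|e^*\|_\infty\lesssim N_0k^2/q,\qquad
\sum_B|\hat B(j)|^2\lesssim N_0k\quad(j\ne0).
\]
With the Cauchy--Schwarz inequality, these show that the first four terms of
$\sn{z^*}$ are $\lesssim N_0$. For the fifth, Parseval's identity and
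(\ref{four}) give
$\E\|(a_B)_0\|_2^2\leq q^{-1}\sum_{j\neq0}\E|\hat B(j)|^4\lesssim k^{2.1}$. By
(\ref{mean}) and the independence of the units,
\[
\E\|e_0^*\|_2^2\lesssim N_0^2k^{2.2}/q+N_0h^3k^{2.1}.
\]
Hence $\E\|e_0^*\|_2^2=o(N_0^2k^3/q)$, and the fifth term is at most $N_0$ with
probability $1-o(1)$. Any outcome in which all the stated events occur proves the
lemma.\qed

\head{Theorem 9} \textit{Let $qk^{-1/150}\leq N\leq q$. Let $z=(f,e)$ be a pair
of integer functions on $V$ with $e$ even, $\sum f=Nk$, $\sum e=Nk(k-1)$ and
$\sn z\leq N/(\log q)^3$. Then $z$ is a sum of $N$ profiles.}

\head{Proof} Take $N_0$ and $z^*$ from Lemma 8. Put $x_j=(2/3)^{j-1}$ and
$N_j=\lceil qk^{x_j-1}\rceil$ for $2\leq j\leq17$. Define $N_1$ by
$N_0+N_1+\dots+N_{17}=N$. Then $N/2\leq N_1\leq q$ and
$\sn{z-z^*}\leq N_1/(\log q)^2$.

Starting from $z-z^*$, subtract $N_1,\dots,N_{17}$ profiles in turn, using Lemma
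7(ii). After step $j$ the remainder is $N_j$-small, so its seminorm is
$\lesssim qk^{x_j/2-1}$. For $j<17$ it is therefore less than
$N_{j+1}/(\log q)^2$, and the next step is possible. The final remainder consists
of integer functions with sum zero. As $x_{17}/2<0.0008$, (\ref{small}) shows
that it satisfies the hypotheses of Lemma 8, and that lemma completes the
proof.\qed

\section{Ordering of the treatments}

Theorem 9 will be used to balance $D$ and $F$. To balance $A$ and $A^*$ we use
exchanges that leave everything else unchanged. A \emph{succession} $a\to b$ is
an occurrence of $a$ immediately followed by $b$. The conventions $\lesssim$ and
w.o.p.\ remain in force, but $q$ may now be even.

\head{Window pairs.} Suppose the treatments include $\Z_q$. Let $r\neq0$, and let
$\alpha,\beta$ be distinct elements of $\Z_q\setminus\{0,r\}$. A \emph{window
pair of type $(r,\alpha,\beta)$} consists of five consecutive periods and $q$
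disjoint pairs of subjects, one for each $u\in\Z_q$, who receive in those periods
\[
(u,\ u+\alpha,\ w,\ u+\beta,\ v)\quad\text{and}\quad(u+r,\ u+\beta,\ w,\ u+\alpha,\ v)
\]
for some $w,v$ depending on $u$. An \emph{exchange} interchanges the second and
fourth entries for both subjects of one pair. This preserves uniformity. If the
five periods do not include period $p$, it also preserves $D$ and $F$. Regarding
the $\delta$'s as column vectors, its effect on the matrix of succession counts
is to add
\begin{equation}\label{rect}
(\delta_u-\delta_{u+r})(\delta_{u+\beta}-\delta_{u+\alpha})'.
\end{equation}

Let $\mathcal P=\{2^i:1\leq2^i<q\}$. Fix distinct nonzero
$\gamma_1,\gamma_2\notin\pm\mathcal P$, and put
$\mathcal R=\mathcal P\cup(\mathcal P-\gamma_1)\cup(-\mathcal P-\gamma_1)$. This
is a set of $O(\log q)$ nonzero residues. A collection of window pairs occupying
disjoint positions in the design is \emph{$\rho$-rich} if the following holds for
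each $r\in\mathcal R$ and $U\subset\Z_q\setminus\{0,r\}$: at least
$\rho\min(|U|,q-2-|U|)$ of its members have type $(r,\alpha,\beta)$ with
$\alpha\notin U$ and $\beta\in U$.

\head{Lemma 10} \textit{There is an absolute constant $C$ with the following
property. Let $\Delta$ be an integer matrix on $\Z_q$ with zero diagonal, zero
row and column sums, and entries at most $R\in\mathbb N$ in modulus. Then
exchanges in any $CR$-rich collection can add exactly $\Delta$ to the succession
counts.}

\head{Proof} Consider the graph with edges $(u,u+r)$, $r\in\mathcal P$. Every
residue $d$ is a sum of distinct members of $\mathcal P$. So, for $|U|\leq q/2$,
\[
\sum_{r\in\mathcal P}|(U+r)\setminus U|\geq\max_d|(U+d)\setminus U|\geq|U|/2,
\]
the last step by averaging over $d$. By (e), column $b$ of $\Delta$ equals
$\sum_{u,r}\phi_b(u,r)(\delta_u-\delta_{u+r})$ for an integer flow $\phi_b$ with
$|\phi_b|\leq2R$.

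Since $\Delta$ has zero row sums, $\sum_b\phi_b$ is a circulation, and it is
bounded by $2qR$. It is a sum of $q$ integer circulations bounded by $2R$. To see
this, round $1/q$ of it to an integer circulation by the integrality theorem for
flows, subtract, and repeat with $q-1$. Subtract one of these circulations from
each $\phi_b$. We obtain
\begin{equation}\label{dec}
\Delta=\sum_{u,r}(\delta_u-\delta_{u+r})w_{u,r}',
\end{equation}
where each $w_{u,r}$ is an integer vector with sum zero and entries at most $4R$
in modulus.

We next arrange that $w_{u,r}$ vanishes at $u$ and $u+r$. Let $y$ be one of these
two elements and $\bar y$ the other. Split off from $w_{u,r}$ the vector
$w_{u,r}(y)(\delta_y-\delta_{y+\gamma_2})$. When this has been done for both
choices of $y$, the rest vanishes at both. Each term split off from (\ref{dec})
is a multiple of
\[
(\delta_y-\delta_{\bar y})(\delta_y-\delta_{y+\gamma_2})'
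=\Theta_y+(\delta_{y+\gamma_1}-\delta_{\bar y})(\delta_y-\delta_{y+\gamma_2})',
\]
where $\Theta_y=(\delta_y-\delta_{y+\gamma_1})(\delta_y-\delta_{y+\gamma_2})'$.
The second summand is of the required form, with
$r=\bar y-y-\gamma_1\in\mathcal R$. Among all the terms now present, only
$\Theta_y$ has a nonzero $(y,y)$ entry. Its total coefficient is therefore
$\Delta_{yy}=0$.

Each pair $(u,r)$ has received at most two new terms. Thus (\ref{dec}) holds with
$r$ ranging over $\mathcal R$, and with vectors $w_{u,r}$ that have sum zero,
vanish at $u$ and $u+r$, and have entries $O(R)$. For each $(u,r)$, apply (e) to
$\alpha\mapsto w_{u,r}(u+\alpha)$, with one arc $(\alpha,\beta)$ for each window
pair of type $(r,\alpha,\beta)$. By (\ref{rect}), the exchanges with index $u$ in
the selected window pairs supply the corresponding term of (\ref{dec}).\qed

We now prove Theorem 4. By Lemma 2 we may assume that $k=p-1\leq m$. We call
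periods $1,\dots,p$ and periods $p,\dots,t$ the two \emph{sides}. They contain
$\ell=k$ and $\ell=m$ successions per subject, respectively.

\head{Proof of Theorem 4 when $k\geq t^{1/20}$} By taking unions, it suffices to
treat $g=t-1$ when $t$ is even, and to treat (ii) with $g\leq2t$ when $t$ is odd.
The latter case includes $g=t-1$.

If $t$ is odd, let $q=t$ and use $G=g$ \emph{base sequences}, each an ordering of
$\Z_q$. If $t$ is even, let $q=t-1$ and use $G=t$ base sequences, the $i$th being
an ordering of $\Z_q$ with a further treatment $\infty$ inserted in period $i$.
Each base sequence gives $q$ subjects by translation, with $\infty$ fixed. The
resulting design is uniform. When $t$ is even, $\lambda=k$, and the entries of
$D,F,A,A^*$ that pair $\infty$ with a finite treatment are $k(k-1),k,k,m$, as
required.

\textit{Random base sequences.} Reserve $N=\lfloor G/10\rfloor$ base sequences.
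Among the others, designate $\lceil qk^{-1/4}\rceil$ pairs for each
$r\in\mathcal R$, all disjoint. When $t$ is even, take the indices of the
reserved and paired sequences in the range $3t/4<i<t$. Choose the remaining
sequences, and the first member of each pair, independently and uniformly.

For each $r\in\mathcal R$ there is a permutation $\psi$ of $\Z_q$ such that, for
all distinct $\alpha,\beta\notin\{0,r\}$, at least $q/200$ elements $u$ satisfy
\begin{equation}\label{psi}
\psi(u)=u+r,\qquad\psi(u+\alpha)=u+\alpha,\qquad\psi(u+\beta)=u+\beta.
\end{equation}
Indeed, mark each residue independently with probability $1/2$, and transpose $u$
and $u+r$ whenever $u$ is marked and $u\pm r$ are not. These transpositions are
disjoint. Condition (\ref{psi}) holds if $u$ is marked and $u\pm r$, $u+\alpha$,
$u+\alpha-r$, $u+\beta$, $u+\beta-r$ are not. This has probability at least
$1/128$, and Azuma's inequality gives the claim.

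On each side take $\lfloor\ell/10^4\rfloor$ successive windows of five periods,
starting in period $1$ and in period $p+1$, respectively. In the first member of
a pair for $r$, call a window $(u,a,w,b,v)$ \emph{active} if $\psi(u)=u+r$ and
$\psi$ fixes $a,w,b,v$. Obtain the second member by interchanging $a$ and $b$ in
every active window and then applying $\psi$ to the whole ordering. This
operation is a bijection on orderings, so the second members are uniform and
independent of one another. The translates of an active window and of its
counterpart form a window pair of type $(r,a-u,b-u)$.

Reveal the windows on one side in turn. Earlier windows in the same sequence use
at most $q/2000$ treatments. By (\ref{psi}), the next window is active and of a
given type with conditional probability at least $(q/300)^3/q^5$. Let
$j=\min(|U|,q-2-|U|)$. The number of window pairs counted for $(r,U)$ in the
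definition of richness dominates a binomial variable of mean at least
$2c_0j\ell^{3/4}$, where $c_0>0$ is absolute. There are at most $2q^j$ such sets
$U$. By Chernoff's inequality, w.o.p.\ each side has a $c_0\ell^{3/4}$-rich
collection.

\textit{Balance of $D$ and $F$.} Translate each base sequence so that its first
finite entry in or after period $p$ is $0$. Let $B\subset V$ be the set of its
finite entries before period $p$. For distinct finite $a,b$,
\[
D_{ab}=\sum a_B(a-b),\qquad F_{ab}=\sum1_B(b-a),
\]
where the second sum omits the sequence with $\infty$ in period $p$, if there is
one. Let $z=(f,e)$ be the constant pair $(\lambda,(k-1)\lambda)$ less the
contributions to $(\sum1_B,\sum a_B)$ of the sequences already chosen. Apply
Lemma 7(i) separately to the second members and to the other sequences. It shows
that $z$ is $2q$-small w.o.p., so $\sn z\lesssim q/\sqrt k$.

Moreover $\sum f=Nk$ and $\sum e=Nk(k-1)$. For odd $t$ this follows from
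$\lambda(q-1)=Gk$. For even $t$ it follows from the identities
\begin{gather*}
k(k-1)+(t-1-k)k=k(q-1),\\
k(k-1)(k-2)+(t-k)k(k-1)=k(k-1)(q-1).
\end{gather*}
By Theorem 9, $z$ is the sum of the profiles of $N$ sets. For each such set $B$,
form a reserved sequence by listing $B$ in random order, then $0$, then
$\bar B=V\setminus B$ in random order, inserting $\infty$ if $t$ is even. Now $D$
and $F$ are constant off the diagonal.

\textit{Balance of $A$ and $A^*$.} Fix a side. The number of successions
$a\to a+d$ is the total number of consecutive differences $d$ on that side of the
base sequences. A set of size $L$ contains at most $L$ pairs with difference $d$.
In a random ordering, any $j$ of them are all consecutive with probability at
most $(L-j)!/L!$. So a base sequence contributes $j$ or more with probability at
most $1/j!$, and its contribution is $\lesssim1$ w.o.p.

For the sequences that are not reserved, the expected total is $O(\ell)$ and does
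not depend on $d$. For the reserved sequences, given their sets, the expected
total on the first side is $[e(d)+f(-d)]/k$. On the second side it is a linear
combination of $\sum a_{\bar B}(d)$ and $\sum1_{\bar B}(d)$ with coefficients
$O(1/m)$, and
\[
a_{\bar B}(d)=q-2(k+1)+a_B(d)+1_B(d)+1_B(-d).
\]
By (\ref{small}), both expected totals differ from constants of order $O(\ell)$
by $\lesssim1$. Apply (a) separately to the reserved sequences, the second
members and the rest. It shows that w.o.p.\ every succession count for finite
treatments differs from their average by $\lesssim\sqrt\ell$.

That average is the required integer $g\ell/(t-1)$. The correction needed is
therefore an integer circulant matrix with zero diagonal, zero row and column
sums, and entries $o(\ell^{3/4})$. Applying Lemma 10 on each side gives a
$p$-balanced design.\qed

\head{Proof of Theorem 4 when $k<t^{1/20}$} It suffices to take $g=t-1$. Let
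$q=t$. For large $t$ there are at least $t^{1/14.8}$ mutually orthogonal Latin
squares of order $t$ (Beth (1983)). Hence there is an orthogonal array of
strength two with $t^2$ rows, $p+1$ columns and $t$ symbols. Group the rows by
their last entry, and delete the last column. Relabel the symbols within each
column so that one group consists of constant rows, and delete that group.

This gives the first $p$ periods for $t-1$ groups of $t$ subjects. Within a group
each period contains every treatment once. Over all groups, any two periods
contain each ordered pair of distinct treatments once. Thus $D$, $F$ and $A$ are
constant off the diagonal. We shall extend each group to a Latin square and
balance $A^*$.

\textit{Windows.} Pair the groups, leaving at most one unpaired. For each pair of
groups and each $r\in\mathcal R$, draw $\lceil t^{0.6}\rceil$ independent uniform
quadruples $(\alpha,w,\beta,v)$ of distinct nonzero residues. For each quadruple,
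give the first group the pattern $(0,\alpha,w,\beta,v)$. Give the second group
the image of $(0,\beta,w,\alpha,v)$ under the transposition of $0$ and $r$. A
pattern fills five new columns of its group, by allocating its $t$ translates to
the $t$ subjects. A group then has $L\lesssim t^{0.6}$ \emph{fixed} columns,
including the first $p$.

Make the allocations in turn, each uniformly among those that give no subject a
repeated treatment. A translate is unsuitable for at most $5L$ subjects, and a
subject for at most $5L$ translates, so an allocation exists by the marriage
theorem. A given translate goes to a given subject with probability at most
$2/t$. This is because, in any allocation where it does, that subject can swap
translates with at least $t-1-10L$ others, and the result determines the original
allocation.

Complete each group to a Latin square (Hall (1945)), and call the $t-L$ new
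columns \emph{free}. Put the windows in the same periods in the two groups of a
pair, with a free period before and after every window. Assign the free columns
to the free periods uniformly at random, independently in each group. A quadruple
that does not contain $r$ gives a window pair of type $(r,\alpha,\beta)$. By
Chernoff's inequality, as before, these window pairs are w.o.p.\
$c_1t^{0.6}$-rich for an absolute $c_1>0$.

\textit{Succession counts.} Fix $a\neq b$. In any pattern, the difference of two
given entries is uniform on the nonzero residues. By (a), the number of
successions $a\to b$ inside windows differs by $\lesssim t^{0.3}$ from a
constant, w.o.p.

Every other succession on the second side involves a free period. In one group,
let $o_{ab}$ be the number of subjects who have both $a$ and $b$ in fixed
columns. Then $t-2L+o_{ab}$ subjects have both in free columns. For all but
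$o_{ab}$ fixed columns, the subject who has $a$ there has $b$ in a free column,
and the same holds with $a$ and $b$ interchanged. So, given the columns, the
expected number of these successions in the group is a constant plus
$O(o_{ab}/t)$.

We bound the sum of $o_{ab}$ over the groups. The first $p$ periods contribute
$p(p-1)$. Occurrences of $a$ and $b$ in the same window contribute
$\lesssim t^{0.6}$ w.o.p. Any other contribution arises when a translate
containing $a$ or $b$ goes to a subject who already has the other. Each
allocation adds at most $10$ in this way, and adds anything with conditional
probability $O(L/t)$. There are at most $tL$ allocations, so w.o.p.\ they add
$\lesssim t^{1.2}$. The total conditional expectation therefore differs from a
constant by $\lesssim t^{0.2}$.

Within a group, consider separately the successions from fixed to free, from free
to fixed, and from free to free columns. For each subject, $a\to b$ requires one
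specified ordered pair of columns to be adjacent. Different subjects have
different first columns and different second columns. For
$j\leq\lceil\log t\rceil$, any $j$ of these events of the same kind occur
together with probability at most $(2/t)^j$. So $j$ or more of one kind occur
with probability at most $2^j/j!$, and the group contributes $\lesssim1$ w.o.p.

Applying (a) to the groups, we conclude that w.o.p.\ every succession count on
the second side differs by $\lesssim\sqrt t$ from their average, which is $m$. By
uniformity, the correction needed has zero row and column sums. Its entries are
$o(t^{0.6})$, so Lemma 10 makes every count equal to $m$.\qed

The design in the second case is $j$-balanced for every $2\le j\leq p$. After
reversal, this shows that when $m<t^{1/20}$ a single UBRMD in $t(t-1)$ subjects
has minimum loss for every number of lost periods up to $m$. For larger $m$ our
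design depends on $m$, and we do not know whether $t(t-1)$ subjects suffice for
all stopping times at once when there is no projective plane of order $t$.
Outside the cases listed in Corollary 5, the least number of subjects is
determined here only to within the factor $\gcd(m,t-1)$.

\begin{center}
\bigskip{\large References}
\end{center}

Beth, T. (1983). Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler
lateinischer Quadrate mittels Siebverfahren. \textit{Abh. Math. Sem. Univ.
Hamburg} \textbf{53}, 284-288.

Bose, M. and Bagchi, S. (2008). Optimal crossover designs under premature
stopping. \textit{Utilitas Math.} \textbf{75}, 273-285.

Bruck, R. H. and Ryser, H. J. (1949). The nonexistence of certain finite
projective planes. \textit{Canad. J. Math.} \textbf{1}, 88-93.

Gale, D. (1957). A theorem on flows in networks. \textit{Pacific J. Math.}
\textbf{7}, 1073-1082.

Goemans, M. X. and Williamson, D. P. (1995). Improved approximation algorithms
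for maximum cut and satisfiability problems using semidefinite programming.
\textit{J. ACM} \textbf{42}, 1115-1145.

Golay, M. J. E. (1961). Complementary series. \textit{IRE Trans. Inform. Theory}
\textbf{7}, 82-87.

Hall, M. (1945). An existence theorem for Latin squares. \textit{Bull. Amer.
Math. Soc.} \textbf{51}, 387-388.

Hedayat, A. S. and Yang, M. (2004). Universal optimality for selected crossover
designs. \textit{J. Amer. Statist. Assoc.} \textbf{99}, 461-466.

Krivine, J.-L. (1979). Constantes de Grothendieck et fonctions de type positif
sur les sph\`eres. \textit{Adv. Math.} \textbf{31}, 16-30.

Kuperberg, G., Lovett, S. and Peled, R. (2017). Probabilistic existence of
regular combinatorial structures. \textit{Geom. Funct. Anal.} \textbf{27},
919-972.

Kushner, H. B. (1997). Optimal repeated measurements designs: the linear
optimality equations. \textit{Ann. Statist.} \textbf{25}, 2328-2344.

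Low, J. L., Lewis, S. M. and Prescott, P. (1999). Assessing robustness of
crossover designs to subjects dropping out. \textit{Statistics and Computing}
\textbf{9}, 219-227.

Majumdar, D., Dean, A. M. and Lewis, S. M. (2008). Uniformly balanced repeated
measurements designs in the presence of subject dropout. \textit{Statist. Sinica}
\textbf{18}, 235-253.

McDiarmid, C. (2002). Concentration for independent permutations.
\textit{Combin. Probab. Comput.} \textbf{11}, 163-178.

Patterson, H. D. (1952). The construction of balanced designs for experiments
involving sequences of treatments. \textit{Biometrika} \textbf{39}, 32-48.

R\"odl, V., Ruci\'nski, A. and Szemer\'edi, E. (2006). A Dirac-type theorem for
3-uniform hypergraphs. \textit{Combin. Probab. Comput.} \textbf{15}, 229-251.

Shah, K. R., Bose, M. and Raghavarao, D. (2005). Universal optimality of
Patterson's crossover designs. \textit{Ann. Statist.} \textbf{33}, 2854-2872.

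Tropp, J. A. (2008). Norms of random submatrices and sparse approximation.
\textit{C. R. Acad. Sci. Paris, Ser. I} \textbf{346}, 1271-1274.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices.
\textit{Found. Comput. Math.} \textbf{12}, 389-434.

Zhao, S. and Majumdar, D. (2012). On uniformly balanced crossover designs
efficient under subject dropout. \textit{J. Statist. Theory Pract.} \textbf{6},
178-189.

Zheng, W. (2013). Universally optimal crossover designs under subject dropout.
\textit{Ann. Statist.} \textbf{41}, 63-90.

\end{document}
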